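\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\D{\mathbb D}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\rd{\mathrm d}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\End}{End}

\title{Contact $(+1)$-surgeries along torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
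Let $W$ be a flexible Weinstein domain of dimension at least six. We prove that contact $(+1)$-surgery on a Legendrian sphere in $\partial W$ has vanishing contact homology whenever the sphere is nonzero in the \emph{integral} homology of $W$. Zhou proved this for classes of infinite order, assuming that $c_1(W)$ is torsion. Our homological condition is optimal: every class that dies in $W$ contains a Legendrian sphere whose surgery is Weinstein fillable. The vanishing theorem also holds for flexible cobordisms with arbitrary concave boundary. Torsion is detected through an action of a matrix algebra on Lagrangian Floer cohomology in the surgery cobordism.
\end{abstract}

\section{Introduction}

Overtwisted contact manifolds have vanishing contact homology \cite{BvK}, and a closed contact manifold $Y$ with $\CH(Y)=0$ is called algebraically overtwisted \cite{BN}. By functoriality, attaching a Weinstein handle never creates this property, but removing one may. The removal of a critical handle is contact $(+1)$-surgery along a Legendrian sphere $\Lambda\subset Y$. We denote its result by $Y_\Lambda$, and ask which topological conditions on $\Lambda$ force $\CH(Y_\Lambda)=0$.

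For knots in the standard $3$-sphere, vanishing results were obtained by Avdek \cite{Av} and by Li and Zhou \cite{LZ}. Avdek, Li and Zhou \cite{ALZ} recently proved vanishing in standard spheres of all dimensions when the Thurston--Bennequin invariant of $\Lambda$ differs from that of the unknot. For other ambient manifolds there is a homological criterion due to Zhou \cite[Theorem 1.1]{Z}, parallel to a Heegaard Floer result of Ding, Li and Wu \cite{DLW}. Let $W^{2n}$ be either $V\times\D$ for a Liouville domain $V$, or a flexible Weinstein domain with $c_1(W)$ torsion, and let $Y=\partial W$. The criterion says that $\CH(Y_\Lambda)=0$ if $[\Lambda]\neq0$ in $H_{n-1}(W;\Q)$. Strong cobordisms that kill rational classes are studied further in \cite{Z2}.

Zhou's proof counts holomorphic planes through $\Lambda$. This count is a rational number depending linearly on $[\Lambda]$, so it vanishes on torsion classes. We show that contact homology, although defined over $\Q$, detects these classes as well.

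\begin{theorem}\label{thm:main}
Let $W$ be a flexible Weinstein domain of dimension $2n\ge6$, and let $\Lambda\subset Y=\partial W$ be a Legendrian sphere. If $[\Lambda]\neq0$ in $H_{n-1}(W;\Z)$, then $\CH(Y_\Lambda)=0$ for every parametrization of $\Lambda$.
\end{theorem}

There is no assumption on $c_1(W)$ or $\pi_1(W)$. For $n=2$ a flexible domain is subcritical and $H_1(W;\Z)$ is free, so the statement is already in \cite{Z}. No weaker condition on the homology class of $\Lambda$ suffices.

\begin{theorem}\label{thm:sharp}
Let $W$ be a connected flexible Weinstein domain of dimension $2n\ge 6$ with boundary $Y$. For $\beta\in H_{n-1}(Y;\Z)$ the following are equivalent.
\begin{enumerate}
\item $\beta$ maps to zero in $H_{n-1}(W;\Z)$.
\item $\beta$ is represented by a Legendrian sphere $\Lambda$ such that $Y_\Lambda$ has a flexible Weinstein filling.
\item $\beta$ is represented by a Legendrian sphere $\Lambda$ with $\CH(Y_\Lambda)\ne0$.
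\end{enumerate}
\end{theorem}

For example, let $W_m$, $m\geq 2$, be obtained from $DT^*S^{n-1}\times\D$ by attaching a handle along a loose sphere representing $m$ times the generator of $H_{n-1}$. This is a rational homology ball, so the rational criterion says nothing about it.

\begin{corollary}
If a Legendrian sphere in $\partial W_m$ runs algebraically $k$ times over the $(n-1)$-handle and $m\nmid k$, then its $(+1)$-surgery is algebraically overtwisted.
\end{corollary}
\begin{proof}
The sphere represents $k\in\Z/m=H_{n-1}(W_m;\Z)$.
\end{proof}

Such spheres need not be loose. Take one with $k=1$ from \cite[\S4.4]{Z}, along which a handle turns $DT^*S^{n-1}\times\D$ into an exotic ball with nonzero symplectic cohomology. If it were loose in $\partial W_m$, that ball would be a subdomain of a flexible domain, contradicting Viterbo functoriality.

Theorem \ref{thm:main} is a special case of a relative statement, in which the surgery cobordism is also replaced by a general one.

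\begin{theorem}\label{thm:general}
Let $W$ be a flexible Weinstein cobordism of dimension $2n\ge6$ from a possibly empty contact manifold $Y_-$ to $Y$. Let $X$ be an exact cobordism from $M$ to $Y$, and let $L\subset X\setminus M$ be a compact, oriented, spin, exact Lagrangian with Legendrian boundary in $Y$. If $[\partial L]\ne0$ in $H_{n-1}(W,Y_-;\Z)$, then $\CH(M)=0$.
\end{theorem}

In particular, the flexible case of \cite[Theorem 1.4]{Z} holds over $\Z$ and without either of its Chern class conditions.

\begin{corollary}
Let $W$ be as in Theorem \ref{thm:main}, and let $Y=\partial W\#Y_2$ for any closed contact manifold $Y_2$. If a Legendrian sphere $\Lambda\subset Y$ has nonzero image under $H_{n-1}(Y;\Z)\to H_{n-1}(\partial W;\Z)\to H_{n-1}(W;\Z)$, then $\CH(Y_\Lambda)=0$.
\end{corollary}
\begin{proof}
Join $W$ to the convex end of $[0,1]\times Y_2$ by a $1$-handle. Apply Theorem \ref{thm:general} to this flexible cobordism and to the cocore of the surgery cobordism.
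\end{proof}

The proof uses a Legendrian pattern $P$, the connected sum of $m$ nearby fibers of $S^*\R^n$. If $\CH(M)\neq0$, then Lagrangian Floer cohomology in $X$ can be defined over a field $\Bbbk$ of characteristic zero. We show that for \emph{every} Lagrangian disk $N$ bounded by a copy of $P$, the short Reeb chords of $P$ generate the matrix algebra $\Mat_m(\Bbbk)$. This algebra acts on $HF(N,L)$, so $m$ divides the intersection number $N\cdot L$. On the other hand, if $[\partial L]\ne0$, flexibility produces an $m$ and such a disk with $m\nmid N\cdot L$.

The passage from $\CH(M)\ne0$ to an augmentation, and the use of augmented Lagrangian Floer theory in the surgery cobordism, are taken from \cite{ALZ}. The search for the disk $N$ was suggested by Lazarev's work \cite{La} relating $(n-1)$-handles, boundary connected sums of cocores and the Grothendieck group of the wrapped Fukaya category. As in \cite{Z}, we use Pardon's virtual technique \cite{P16,P19} both for contact homology and for Floer curves with negative punctures. Proposition \ref{prop:virtual} isolates what we take from it. All the counts that we actually evaluate are counts of transversely cut out curves.

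Our method covers $V\times\D$ when $V$ is Weinstein. It leaves the following case open.

\begin{question}
Does Theorem \ref{thm:main} hold for torsion classes in $V\times\D$, where $V$ is a Liouville domain that is not Weinstein?
\end{question}

\section{Contact $(+1)$-surgeries and flexible cobordisms}

From now on $n\ge3$, and singular homology has integer coefficients. Cobordisms go from their concave end to their convex end. The surgery along $\Lambda$ comes with a Weinstein cobordism $W_\Lambda$ from $Y_\Lambda$ to $Y$. It has a single $n$-handle, whose cocore is a Lagrangian disk bounded by $\Lambda$. Conversely, $(+1)$-surgery on the belt sphere of an $n$-handle removes that handle \cite{CoE}.

We use flexibility through two facts.
\begin{enumerate}[(F1)]
\item On a flexible Weinstein cobordism of dimension $2n\geq6$, any smooth handle decomposition with indices at most $n$ is realized by a flexible Weinstein structure homotopic to the given one \cite[Theorem 14.1]{CE}.
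\item Suppose that a loose Legendrian link $A$, in a connected and possibly open contact manifold of dimension at least five, is smoothly isotopic to a link $A'$. Let $\cO$ be a tubular neighborhood of $A'$. Then $A$ is Legendrian isotopic to a link which is loose in $\cO$ and smoothly isotopic to $A'$ in $\cO$. This combines Murphy's existence and uniqueness theorems \cite{Mu}, see also \cite[\S7.7]{CE}.
\end{enumerate}

\subsection{The pattern}\label{ss:pattern}
Give $S^*\R^n$ its Euclidean contact form, write $q$ for the base coordinate and $K_q$ for the fiber over $q$, and put
\[
\cD=\{|q|\le1\}\subset S^*\R^n.
\]
There is a strict contactomorphism $S^*\R^n\cong J^1S^{n-1}$ taking $K_q$ to the $1$-jet of $\langle q,\cdot\rangle$, and the dilations of $\R^n$ act by contactomorphisms. Hence every Legendrian sphere has a neighborhood contactomorphic to $(\cD,K_0)$.

Fix $m\ge2$ and distinct points $q_1,\dots,q_m$ in the open unit ball, no three collinear. For $1\le i<m$, join $K_{q_i}$ to $K_{q_{i+1}}$ by a thin Legendrian ambient $0$-surgery \cite[\S4]{DR} along a generic isotropic arc in the interior of $\cD$. The result is a Legendrian sphere $P\subset\cD$. It bounds an exact Lagrangian disk $F\subset T^*\R^n$, made of the cotangent fibers over the $q_i$ and $m-1$ Lagrangian $1$-handles disjoint from the zero section.

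The framing of a surgery arc is a path of Lagrangian subspaces in its symplectic normal bundle, which has rank $2n-4>0$. Its Maslov index can therefore be prescribed. We choose the framings so that the translation invariant grading of the cotangent fibers extends to a grading of $F$.

A \emph{standard unknot} in a Darboux ball is a Legendrian sphere isotopic, inside that ball, to a small copy of the sphere with front $z=\pm(1-|x|^2)^{3/2}$.

\begin{lemma}\label{lem:pattern}
\begin{enumerate}
\item $[P]=m[K_0]$ in $H_{n-1}(\cD)$.
\item $P$ has exactly $m^2-1$ Reeb chords in $S^*\R^n$. They are nondegenerate and have distinct endpoints.
\item Every standard unknot in a Darboux ball equals $\iota(P)$ for some contact embedding $\iota$ of $\cD$ into that ball.
\end{enumerate}
\end{lemma}
\begin{proof}
A grading determines an orientation, which gives (1).

The link $\bigcup K_{q_i}$ has $m(m-1)$ chords, namely the oriented segments between the $q_i$. Chords from an arc to a fiber or to an arc, or in the reverse direction, have expected dimension at most $2-n<0$, so generically there are none. Each surgery then creates exactly one nondegenerate chord \cite[\S4.2]{DR}. This proves (2).

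For (3), put $f=(1-|x|^2)^{3/2}$ and let $K^t\subset J^1\R^{n-1}$ have front $z=\pm f+tx_1$. These spheres are pairwise disjoint. Indeed, for $t\ne0$ a point of $K^0\cap K^t$ would give $\pm2f=tx_1$ and $\pm2\nabla f=te_1$, hence $f=x\cdot\nabla f$. As $f\ge0\ge x\cdot\nabla f$, this forces $|x|=1$, so $\nabla f=0$ and $t=0$. For large $\delta$ the spheres $K^\delta,K^{2\delta},\dots,K^{m\delta}$ are separated by hyperplanes. Thus they form a split union of standard unknots for every $\delta>0$.

The isotopy $K^t$ has contact Hamiltonian $x_1$, which is a linear coordinate on $K^0\cong S^{n-1}$. So for small $\delta$, in a standard neighborhood $\cD$ of $K^0$, this link is isotopic to a union of $m$ fibers, and hence to $\bigcup K_{q_i}$. It follows that $P$ becomes a connected sum of split standard unknots. Such a sum is independent of the arcs and framings \cite[\S4]{DR}: the arcs obey the $h$-principle, and a change of framing is absorbed by rotating a summand. Hence it is a standard unknot. Scaling and contact isotopy extension give (3).
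\end{proof}

\subsection{Belt spheres of $(n-1)$-handles}
Let $B$ be the belt sphere of a Weinstein handle of index $n-1$. Near $B$, the convex boundary is
\[
\{(q,p,w)\in\R^{n-1}\times\R^{n-1}\times\C:\ |q|^2+|w|^2=1\},\qquad \alpha=2q\,\rd p+p\,\rd q+\sigma,
\]
where $w=x+iy$, $\sigma=\frac12(x\,\rd y-y\,\rd x)$ and $B=\{p=0\}$. The equator $U=B\cap\{y=0\}$ is Legendrian. It bounds the two $n$-disks $\Delta_\pm=B\cap\{\pm y\ge0\}$.

\begin{lemma}\label{lem:belt}
Every neighborhood of $\Delta_+$, and every neighborhood of $\Delta_-$, contains a Darboux ball in which $U$ is a standard unknot.
\end{lemma}
\begin{proof}
The forms $\alpha_t=(1+t)q\,\rd p+tp\,\rd q+\sigma$, $t\in[-\frac12,1]$, are contact, and $\dot\alpha_t=\rd(q\cdot p)$. The Moser vector field is $-(q\cdot p)$ times the Reeb field, so it vanishes on $B$. The form $\alpha_{-1/2}$ is the radial one. Hence a neighborhood of $B$ embeds in the standard $S^{2n-1}$, with $U$ going to the standard unknot $S^{2n-1}\cap\R^n$. Legendrian isotopy classes in a Darboux ball of $S^{2n-1}$ are the same as those in $S^{2n-1}$. By isotopy extension and symmetry, it therefore suffices to move $U$ into a Darboux ball within a given small neighborhood $\cO$ of $\Delta_+$.

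Put $a=\sqrt{1-|w|^2}$. Let $\gamma$ be a properly embedded arc in the closed unit disk of $\C$, radial near its ends, with $\int_\gamma a^{-1/2}\sigma=0$. Then there is a function $b$ on $\gamma$, zero near the ends, with $2\sqrt a\,\rd(\sqrt a\,b)=-\sigma$. The set
\[
U_\gamma=\{(av,bv,w):v\in S^{n-2},\ w\in\gamma\}
\]
is an embedded Legendrian sphere, and $U=U_{[-1,1]}$.

For $\theta\in[\theta_0,\pi/2]$, take the union of the two radii with arguments $\pi/2\pm\theta$. Round its corner at a very small scale, and restore the integral condition by a small bump on one radius. This gives a Legendrian isotopy in $\cO$ starting at $U$. For small $\theta_0$ it ends in an arbitrarily small neighborhood of the Legendrian disk $\Delta_+\cap\{x=0\}$. That disk has a Darboux ball neighborhood in $\cO$.
\end{proof}

\subsection{An unknot that detects the homology class}

\begin{proposition}\label{prop:soft}
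Let $W$ be a flexible Weinstein cobordism from $Y_-$ to a connected, simply connected $Y$. Let $\Lambda\subset Y$ be a closed oriented Legendrian with $[\Lambda]\ne0$ in $H_{n-1}(W,Y_-)$. Then there are an integer $m\ge2$, a contact embedding $\iota:\cD\to Y\setminus\Lambda$, and a Darboux ball $\cB\subset Y$ containing $U=\iota(P)$ as a standard unknot, such that
\[
\Lambda\cdot\Delta\not\equiv0\pmod m
\]
for every $n$-chain $\Delta$ in $\cB$ with boundary $U$.
\end{proposition}
\begin{proof}
The conclusion is invariant under Legendrian isotopy of $\Lambda$. Order the handles of $W$ by index, and let $C_*$ be the handle chain complex of $(W,Y_-)$. Then $H_{n-1}(W,Y_-)\subset C_{n-1}/\partial C_n$. By handle slides \cite[Theorem 7.6]{Mi} and (F1), we may assume that the $(n-1)$-handles form a basis $e_i$ of $C_{n-1}$ such that $\partial C_n$ is spanned by multiples $d_ie_i$, with $d_i\ge0$.

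Let $Y_0$ be the level between the $(n-1)$-handles and the $n$-handles, and let $A=\bigsqcup A_j\subset Y_0$ be the loose attaching link. The manifold $Y_0$ is connected and simply connected. The complement in $Y$ of the belt spheres of the $n$-handles is contactomorphic to $Y_0\setminus A$, and by general position it contains $\Lambda$.

Some coordinate of $[\Lambda]\in C_{n-1}$ does not lie in $d_i\Z$. Let $B\subset Y_0$ be the belt sphere of that handle. Put $m=d_i$ if $d_i\neq0$, and take $m$ large otherwise. Then
\begin{equation}\label{eq:mod}
A_j\cdot B\equiv0\ \text{ for all }j,\qquad \Lambda\cdot B\not\equiv0\pmod m.
\end{equation}

Write $B=\Delta_--\Delta_+$, with $\partial\Delta_\pm=U$. By Lemmas \ref{lem:belt} and \ref{lem:pattern}(3), $U=\iota(P)$ for an embedding $\iota$ of $\cD$ into a smooth ball $\cO_+\supset\Delta_+$. Let $K=\iota(K_0)$, and define linking numbers with $K$ using a chain in $\cO_+$. Since $U-mK$ bounds in $\iota(\cD)$, every $(n-1)$-cycle $Z$ in $Y_0\setminus\iota(\cD)$ satisfies
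\begin{equation}\label{eq:link}
Z\cdot\Delta_-=Z\cdot B+m\lk(Z,K).
\end{equation}

We now make this configuration disjoint from $A$, in two steps. First push $A$ smoothly off $K$, and hence off $\iota(\cD)$. A finger move across $K$ changes $\lk(A_j,K)$ by $\pm1$. By \eqref{eq:mod} and \eqref{eq:link}, we can thus arrange that $A_j\cdot\Delta_-=0$ for all $j$. By (F2) this is achieved by a Legendrian isotopy, after which $A$ is loose in $Y_0\setminus\iota(\cD)$. We carry $\Lambda$ along by an ambient contact isotopy, which preserves \eqref{eq:mod}.

Next, $Y_0\setminus U$ and $Y_0\setminus\Delta_-$ are both simply connected. So the Whitney trick \cite[Theorem 6.6]{Mi} applies, also when $n=3$, and moves $A$ off $\Delta_-$ by a smooth isotopy in $Y_0\setminus U$. By (F2) applied in $Y_0\setminus U$, there is a contact isotopy $\psi_t$, supported away from $U$, with $\psi_1(A)\cap\Delta_-=\emptyset$. Choose a smooth ball $\cO_-\supset\Delta_-$ disjoint from $\psi_1(A)$, and a Darboux ball $\cB'\subset\cO_-$ as in Lemma \ref{lem:belt}. Then $\cB=\psi_1^{-1}(\cB')$ contains $U$ as a standard unknot. For a chain $\Delta\subset\cB$ bounded by $U$, the cycle $\Delta-\Delta_-$ is null-homologous in $Y_0$.

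Both $\cB$ and $\iota(\cD)$ lie in $Y_0\setminus A\subset Y$. Finally, make $\Lambda$ disjoint from $K$ by general position, and push it out of $\iota(\cD)$ by a cut-off dilation. Then $\Lambda\cdot\Delta=\Lambda\cdot\Delta_-\equiv\Lambda\cdot B\not\equiv0\pmod m$.
\end{proof}

\section{Contact homology and Floer cohomology}

\subsection{Contact homology}
Let $M$ be a closed contact manifold. Fix a nondegenerate contact form, a cylindrical almost complex structure $J_M$, and the auxiliary data of \cite{P19}. They define a differential $\partial$ on the free supercommutative $\Z/2$-graded $\Q$-algebra $\CC(M)$ generated by the good Reeb orbits. Its homology $\CH(M)$ is independent of the choices, and is nonzero if $M$ has a Liouville filling \cite{P19}.

An \emph{augmentation} is a unital ring map $\epsilon:\CC(M)\to\Bbbk$ to a field, vanishing on odd elements and on boundaries. The field necessarily has characteristic zero. The next lemma is from \cite{ALZ}, where it is credited to Dimitroglou Rizell.

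\begin{lemma}\label{lem:aug}
If $\CH(M)\ne0$, then $\CC(M)$ has an augmentation.
\end{lemma}
\begin{proof}
Let $I$ be the ideal generated by the odd elements and their differentials. Suppose $1\in I$. Then $1=\sum a_i\partial b_i+\nu$, with $a_i$ even, $b_i$ odd, and $\nu$ a sum of products of two odd elements. So $\partial(\sum a_ib_i)=1-\nu'$, with $\nu'$ of the same form as $\nu$. The element $\nu'$ is closed and nilpotent, so $1$ is exact, a contradiction. Thus $\CC(M)/I$ is a nonzero commutative ring, and we take one of its residue fields.
\end{proof}

\subsection{Floer cohomology with an augmentation}
Let $(X,\lambda)$ be an exact cobordism from $M$ to $Y$, with completion $\widehat X$. On the positive end write $\lambda=r\alpha$, and fix a cylindrical almost complex structure $J_Y$. A Lagrangian in $\widehat X$ is \emph{admissible} if it is properly embedded, exact, oriented, spin, disjoint from the negative end, and cylindrical for large $r$.

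Let $L_0,\dots,L_b$ be admissible, pairwise transverse, pairwise disjoint at infinity, and without triple points. For $i<j$, let $CF(L_i,L_j)$ be the $\Z/2$-graded $\Bbbk$-vector space spanned by $L_i\cap L_j$. For $1\le d\le3$, consider disks with $d+1$ corners and sides labeled by $i_0<\dots<i_d$. Choose consistent domain-dependent compatible almost complex structures on them \cite[\S9]{Se}, equal to $J_M$ on the negative end and to $J_Y$ for large $r$.

Let $\overline\cM(\mathbf x,y,\Gamma)$ be the compactified space of holomorphic polygons in $\widehat X$ with input corners $\mathbf x=(x_1,\dots,x_d)$, output corner $y$, and interior negative punctures asymptotic to a multiset $\Gamma$ of good orbits. Strips are nonconstant and taken modulo translation. Floer cylinders and strips with such punctures are counted in \cite[\S3.2.3]{Z} and \cite[\S4]{ALZ}.

\begin{proposition}\label{prop:virtual}
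The components of virtual dimension zero have virtual counts $\#\overline\cM(\mathbf x,y,\Gamma)\in\Q$ with the following properties.
\begin{enumerate}
\item For every augmentation $\epsilon$, the operations
\[
\mu^d(\mathbf x)=\sum_{y,\Gamma}\frac{\#\overline\cM(\mathbf x,y,\Gamma)}{c_\Gamma}\prod_{\gamma\in\Gamma}\epsilon(\gamma)\cdot y
\]
satisfy the first three $A_\infty$ relations. Here $c_\Gamma$ is the combinatorial factor that occurs in $\partial$.
\item If the compactified space is empty, or consists of unbroken regular curves, then the virtual count is the signed count.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply the construction of \cite[\S\S2--5]{P19} with a polygon at the root of each tree. We check that the compactification has the structure this requires. The main point is that no curve with several positive punctures appears in $\R\times M$.

By Stokes' theorem, the area of a polygon is determined by its corners, and it bounds the total period of $\Gamma$. The maximum principle bounds $r$. Hence SFT compactness \cite{BEHWZ,Ab} applies, and the sums above are finite. A component in $\widehat X$ without corners is a sphere, or a disk with boundary on a single $L_i$, with only negative punctures. It has zero area, so it does not occur. The top level of a limit is therefore a connected tree of polygons joined at corners.

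Collapse this level to one root vertex in the dual graph of the limit. The graph is a tree, because the genus is zero. So it has as many edges as non-root vertices. Each non-root vertex is a curve in $\R\times M$ and has at least one positive puncture, hence exactly one.

The strata are thus indexed by planar trees of polygons, with the trees of \cite{P19} for $\R\times M$ grafted at the interior punctures. Each edge has one independent gluing parameter. A face of codimension one is a product either of two polygon spaces, or of a polygon space and a space counted by $\partial$. The thickenings of \cite[\S3]{P19} are taken with stabilizing points and inhomogeneous terms in the interior of the domain. The gluing estimates are local at the necks. They are those of \cite[\S5]{P19} at Reeb orbits, and the usual ones for Floer breaking at transverse intersection points, compare \cite[Appendix C]{P16}. The spin structures orient the polygon spaces coherently.

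The induction of \cite[\S4]{P19} now extends the auxiliary data on $M$ to these spaces, so that the virtual boundary of each one-dimensional component has count zero. Faces of the second kind contribute $\epsilon\circ\partial=0$, and faces of the first kind give (1). Property (2) is the regularity property of these counts \cite[Proposition 4.33]{P19}.
\end{proof}

We obtain finite-dimensional $\Z/2$-graded groups $HF_\epsilon(L_i,L_j)$ of Euler characteristic $\pm L_i\cdot L_j$. They carry associative even products
\[
HF_\epsilon(L_i,L_j)\otimes HF_\epsilon(L_j,L_k)\to HF_\epsilon(L_i,L_k),\qquad i<j<k.
\]
We will not use any invariance property of these groups.

\section{Vanishing of contact homology}

The rigidity input for our theorems is the following.

\begin{proposition}\label{prop:div}
Let $X$ be an exact cobordism from $M$ to $Y$ with $\CH(M)\ne0$, and let $\iota:\cD\to Y$ be a contact embedding. Let $N,L\subset\widehat X$ be admissible. Suppose that $N$ is the completion of a disk with boundary $\iota(P)$, and that the boundary of $L$ is disjoint from $\iota(\cD)$. Then $m$ divides $N\cdot L$.
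\end{proposition}

In \S\ref{ss:push} we construct push-offs of $N$. In \S\ref{ss:matrix} we compute their Floer products, and in \S\ref{ss:action} we prove Proposition \ref{prop:div}. The theorems are deduced in \S\ref{ss:proofs}. Fix an augmentation $\epsilon$ by Lemma \ref{lem:aug}, and drop $\iota$ from the notation.

\subsection{Push-offs}\label{ss:push}
We work simultaneously with $N\subset\widehat X$ and with the model $F\subset T^*\R^n\subset T^*S^n$, where $\R^n$ is the interior of a closed disk $D\subset S^n$. On both $Y$ and $S^*S^n$, choose a contact form that is Euclidean on $\cD$. Choose cylindrical almost complex structures that agree over $\cD$.

By the monotonicity lemma and scaling, there is $\hbar>0$ with the following property. A nonconstant proper holomorphic curve in the shell
\[
\{\rho/2<r<2\rho,\ 1/4<|q|<3/4\}
\]
which meets $\{r=\rho,\ |q|=1/2\}$ has area at least $\hbar\rho$. Fix
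\[
0<\tau<\min(1/10,\hbar/24).
\]
After a dilation, we may assume that $P$ lies over $\{|q|<\tau/2\}$. We extend this isotopy to $N$ and $F$ by a Hamiltonian supported over $\cD$ at large $r$, which does not change $N\cap L$. We then perturb $L$ compactly, so that it is transverse to $N$ and the points of $N\cap L$ have distinct actions.

Choose a Morse function $g:P\to\R$ with exactly two critical points, with values $\pm1$, neither of them an endpoint of a chord. There is a function $h:N\to\R$ \emph{without critical points} that equals $rg$ for large $r$. To see this, use the disk theorem to identify $N$ with $\R^n$ so that a linear function has the form $rg'$ at infinity, where $g'$ has the same zeros and signs as $g$. Zero is a regular value of every convex combination of $g'$ and $g$. So an interpolation from $rg'$ to $rg$ that is slow in $\log r$ has no critical points. The same construction works on $F$.

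Extend $h$ to a Hamiltonian and let $N^t$ be the image of $N$ under its flow. For small $t$ these are pairwise disjoint. We choose the extension so that, for $r\ge r_0$, $N^t$ is the cylinder over $P^t=j^1(tg)$ in a standard neighborhood of $P$. We take $r_0$ so large that $L$ is also cylindrical there.

Let $\chi$ be a smooth function that vanishes on $(0,1]$, has $\chi''>0$ on $(1,2)$, and has $\chi'=1$ on $[2,\infty)$. For small $\eta>0$ and large $\ell$, put $H=\tau\ell\chi(r/\ell)$ and
\[
N_s=\phi_H^s\big(N^{\eta(s+s^2)}\big),\qquad P_s=P^{\eta(s+s^2)},\qquad s\in[0,2].
\]
At radius $r$, the map $\phi^s_H$ is the Reeb flow for time $s\tau\chi'(r/\ell)$. Define $F_s$ in the same way. For $r\ge r_0$, the Lagrangians $N_s$ and $F_s$ coincide and lie over $\{|q|<1/4\}$.

We fix $\eta<\tau/5$ so small that the following hold for all $\ell$.
\begin{enumerate}[(a)]
\item Each $N_s$ is transverse to $L$. The intersection points lie in $\{r<r_0\}$ and have distinct actions.
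\item Each $P_s$ lies over $\{|q|<\tau/2\}$. The chords in $\cD$ from $P_{s'}$ to $P_s$ are nondegenerate, and there is one near each chord of $P$. If $s'\ne s$ there is exactly one more, of length $\eta|s'-s|(1+s+s')$. It lies over the minimum of $g$ if $s'>s$, and over the maximum if $s'<s$.
\end{enumerate}

For $s'>s$, the isolated points of $N_{s'}\cap N_s$ correspond to the chords from $P_{s'}$ to $P_s$ of length less than $(s'-s)\tau$. They are transverse and lie in $\{\ell<r<2\ell\}$. The chord over the minimum of $g$ always gives such a point $c_{s's}$, and it gives the only one if $s'-s$ is small. All chords are shorter than $\tau$, so by Lemma \ref{lem:pattern}(2),
\begin{equation}\label{eq:count}
\#(N_j\cap N_i)=\#(F_j\cap F_i)=m^2\qquad\text{for integers }0\le i<j\le2.
\end{equation}

There are no triple points. A Reeb trajectory through three of the $P_s$ passes through a critical point of $g$. Moreover $c_{s's}$ lies at the radius where $\tau\chi'=\eta(1+s+s')$, and these radii differ for the three pairs in a triple.

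\subsection{The matrix algebra}\label{ss:matrix}
The grading of $F$ induces gradings on the $F_s$ and on the cylinders over the $P_s$. The \emph{degree} of a chord is the Floer degree of the intersection point that it creates under a convex bend as above.

\begin{lemma}\label{lem:model}
For integers $0\le i<j\le2$ there are isomorphisms $HF^*(F_j,F_i;\Bbbk)\cong\Mat_m(\Bbbk)$ under which the product is matrix multiplication. Every chord of $P_0\cup P_1\cup P_2$ in $\cD$ has degree zero.
\end{lemma}
\begin{proof}
The wrapped Fukaya category of the sector $T^*D$ is generated by a fiber $C$, and $HW^*(C,C)=\Bbbk$ \cite{GPS}. So every object is a direct sum of shifts of $C$. The summands can be read off from Floer cohomology with the zero section of $T^*S^n$, as in \cite{LS}. The disk $F$ meets the zero section in $m$ points of equal degree. Hence $F_i\cong F\cong C^{\oplus m}$.

The Euclidean geodesic flow moves the boundary of $F_j$ out of every compact subset of $S^*\R^n$, so it is a cofinal wrapping \cite[\S2]{GPS}. It never crosses the boundary of $F_i$, as all chords from $P_j$ to $P_i$ are shorter than $\tau$. Therefore $HF^*(F_j,F_i)=HW^*(F_j,F_i)=\Mat_m(\Bbbk)$, in degree zero and compatibly with products.

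By \eqref{eq:count}, all chords from $P_j$ to $P_i$ then have degree zero. Degrees are stable under small perturbations, so every chord near a chord of $P$ has degree zero. The chords over the maximum of $g$ have the same degree as those over the minimum, since exchanging the two Legendrians replaces $g$ by $-g$.
\end{proof}

\begin{lemma}\label{lem:local}
For suitable almost complex structures and all large $\ell$, there are isomorphisms $HF_\epsilon(N_j,N_i)\cong\Mat_m(\Bbbk)$, $0\le i<j\le2$, in even degree, under which the product is matrix multiplication.
\end{lemma}
\begin{proof}
Rescale $r$ by $1/\ell$ and let $\ell\to\infty$. Then $N_i$ converges to a Lagrangian $N_i^\infty\subset(0,\infty)\times\cD$, which is the cylinder over $P_i$ for $r\le1$. For strips and triangles on these Lagrangians, choose a generic domain-dependent perturbation of $J_Y$ supported in $\{1<r<2,\ |q|<1/4\}$. Transfer it to $\widehat X$ and $T^*S^n$ by scaling, and keep the almost complex structures fixed on $\{r\le r_0\}$.

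We claim that for large $\ell$ there are no nonconstant strips between two of $N_0,N_1,N_2$, and that every triangle on $(N_2,N_1,N_0)$ lies in $(2r_0,\infty)\times\cD$. Here arbitrary interior negative punctures are allowed.

\emph{Step 1: confinement over $\cD$.} Let $u$ be such a strip or triangle. Normalize the primitive of $\lambda|_{N_i}$ to vanish on the connected cylinder $\{r_0\le r\le\ell\}$. For $r\ge\ell$ it equals $i(rH'-H)\in[0,4\tau\ell]$. So $u$ has area at most $12\tau\ell$.

Let $E(\rho)$ be the area of the part of $u$ below radius $\rho$. For a regular value $\rho\in[r_0,\ell]$, Stokes' theorem gives
\[
E(\rho)=\rho\int_{u^{-1}\{r=\rho\}}u^*\alpha .
\]
The integral is nondecreasing in $\rho$, because $u^*\rd\alpha\ge0$ and $\alpha$ vanishes on the cylinders. Hence
\begin{equation}\label{eq:energy}
E(\rho)\le12\tau\rho\qquad\text{for all }\rho\ge r_0.
\end{equation}
As $24\tau<\hbar$, the curve does not meet $\{|q|=1/2\}$ at any radius $\rho\ge2r_0$. By the maximum principle, the part of $u$ in $\{r>2r_0\}$ therefore lies over $\{|q|<1/2\}$. This region contains no closed Reeb orbit.

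\emph{Step 2: the index.} Consider a nonconstant disk $v$ in $(0,\infty)\times\cD$ with boundary on the $N_i^\infty$. Suppose that it has one output corner, $d\le2$ input corners, and $k$ negative boundary punctures at chords. All corners and chords have degree zero by Lemma \ref{lem:model}.

On a fixed domain, a polygon with $1+k$ outputs and all degrees zero has index $-kn$. A negative puncture contributes one more than an output corner, from translation along the cylinder over the chord. The domain contributes $d+k-2$ parameters, modulo automorphisms. Thus $v$ belongs to a moduli space of expected dimension
\begin{equation}\label{eq:dim}
d-2-k(n-2).
\end{equation}
The generic perturbation near the output corner makes all such disks regular, by the usual argument \cite{FHS}. Since $n\ge3$, we conclude that $d=2$ and $k=0$.

\emph{Step 3: stretching.} Suppose that $u_\nu$ violates the claim, with $\ell_\nu\to\infty$. By \eqref{eq:energy} and SFT compactness with Lagrangian boundary \cite[\S11.3]{BEHWZ}, \cite{Ab}, a subsequence converges to a building. By Step 1, its top level lies in $(0,\infty)\times\cD$ and has no interior punctures.

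Let $v$ be the component carrying the output corner. It is nonconstant, since there are no triple points. By Step 2, it is a triangle without punctures. In particular, the $u_\nu$ are not strips. A component attached to an input of $v$ would have an output corner and at most one input corner, which Step 2 excludes. Bubbles are excluded by exactness. So the building is $v$ alone, and $u_\nu$ lies in $(2r_0,\infty)\times\cD$ for large $\nu$. This proves the claim.

The same argument applies to the $F_i$ in $T^*S^n$. In both manifolds, the compactified spaces of strips are empty, and the compactified spaces of triangles are the same finite sets of regular curves. The signs agree, because $P$ has a unique spin structure. Proposition \ref{prop:virtual}(2) and Lemma \ref{lem:model} finish the proof.
\end{proof}

\subsection{The action on Floer cohomology}\label{ss:action}
Fix $\ell$ as in Lemma \ref{lem:local}. All further almost complex structures are generic, stay in a fixed $C^0$-bounded family, and equal $J_Y$ for $r\ge2\ell$.

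\begin{lemma}\label{lem:unit}
There is $\delta>0$ such that, whenever $0<s'-s<\delta$, the point $c=c_{s's}$ is a cocycle and multiplication by it is an isomorphism $HF_\epsilon(N_s,L)\to HF_\epsilon(N_{s'},L)$.
\end{lemma}
\begin{proof}
The point $c$ is the only generator of $CF(N_{s'},N_s)$, so it is closed. By (a), the points of $N_s\cap L$ form smooth families $y(s)$, whose actions are separated by a uniform gap. A triangle with inputs $c,y(s)$ and output $y'(s')$ has area equal to the action difference of $y(s)$ and $y'(s)$, up to $O(\delta)$. So $\mu^2(c,\cdot)$ is triangular with respect to the action. It remains to show that its diagonal entries are $\pm1$.

A triangle contributing to the diagonal has area $O(\delta)$. It has no interior punctures and cannot break, as either would cost a definite amount of area. By the maximum principle and monotonicity, it stays in a Weinstein neighborhood $\cN$ of $N_s\cap\{r<3\ell\}$, of size independent of $s$ and $\delta$. We choose $\cN$ so that $L\cap\cN$ is a union of cotangent fibers. In $\cN$, the Lagrangian $N_{s'}$ is the graph of $\rd f$, where $f=O(\delta)$ has $c$ as its only critical point.

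For $y\in N_s\cap\{r\le2\ell\}$, consider the triangles in $\cN$ with sides on $N_{s'}$, $N_s$ and the fiber over $y$. They have index zero, since $c$ has degree zero, and area $|f(y)-f(c)|=O(\delta)$. The same estimates keep them in a compact subset of $\cN$. They cannot break, because any two of the three Lagrangians meet in a single point. So their signed count is independent of $y$.

For $y=c$ the area is zero, and the only triangle is constant. Its linearized operator is injective by the energy identity and has index zero, so it is regular. The count is therefore $\pm1$. By Proposition \ref{prop:virtual}(2), the count for $y=y(s)$ is the diagonal entry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Choose a subdivision $0=s_0<\dots<s_b=2$ of mesh less than $\delta$ that contains $1$. For a generic choice, the $N_{s_a}$ are pairwise disjoint at infinity. Apply Proposition \ref{prop:virtual} to the list $N_{s_b},\dots,N_{s_0},L$. Put $V_i=HF_\epsilon(N_i,L)$ for $i=0,1,2$.

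Lemma \ref{lem:local} and associativity give linear maps $\rho_{ji}$ from $\Mat_m(\Bbbk)$ to the even homomorphisms $V_i\to V_j$, satisfying
\[
\rho_{20}(yx)=\rho_{21}(y)\rho_{10}(x).
\]
By Lemma \ref{lem:unit}, products of consecutive classes $c_{s_{a+1}s_a}$ give matrices $x_0,y_0$ for which $\rho_{10}(x_0)$ and $\rho_{21}(y_0)$ are isomorphisms. This is a Zariski open condition and $\Bbbk$ is infinite. So we may also assume that $x_0$ is an invertible matrix. Define
\[
\rho(a)=\rho_{10}(ax_0)\rho_{10}(x_0)^{-1}\in\End(V_1).
\]
Then $\rho(1)=1$, and
\[
\rho_{21}(y)\rho(a)=\rho_{20}(yax_0)\rho_{10}(x_0)^{-1}=\rho_{21}(ya).
\]
Hence $\rho_{21}(y_0)\rho(a)\rho(a')=\rho_{21}(y_0aa')=\rho_{21}(y_0)\rho(aa')$, so $\rho$ is a unital algebra homomorphism.

The even and odd parts of $V_1$ are thus modules over $\Mat_m(\Bbbk)$, and their dimensions are divisible by $m$. So is $\chi(V_1)=\pm N\cdot L$.
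\end{proof}

\subsection{Proofs of the theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\Lambda=\partial L$. All constructions take place in one component of $W$ in which the class of $\Lambda$ is nonzero, so we may assume that $W$ is connected. Then $Y$ is connected too.

Attach Weinstein $2$-handles to both $W$ and $X$, along isotropic circles in $Y\setminus\Lambda$ that generate $\pi_1(Y)$. These handles are subcritical, so the new cobordism $W'$ is flexible. Since $H_n(W',W)=0$, the class of $\Lambda$ is nonzero in $H_{n-1}(W',Y_-)$. The Lagrangian $L$ extends cylindrically. We may therefore assume that $Y$ is simply connected.

Take $m$, $\iota$ and $\cB$ from Proposition \ref{prop:soft}. The standard unknot $U=\iota(P)$ bounds an exact Lagrangian disk $N$ in the symplectization of $\cB$. Translate $N$ into the part of the positive end of $\widehat X$ where $L$ is cylindrical. Its projection to $Y$ is a chain $\Delta\subset\cB$ bounded by $U$, so
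\[
N\cdot L=\pm\Lambda\cdot\Delta\not\equiv0\pmod m.
\]
By Proposition \ref{prop:div}, $\CH(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $Y_-=\emptyset$, $X=W_\Lambda$, and $L$ the cocore.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Functoriality of contact homology gives (2)$\Rightarrow$(3), and Theorem \ref{thm:main} gives (3)$\Rightarrow$(1).

Assume (1). Then $\beta$ is the boundary of a class in $H_n(W,Y)$, which is represented by an integral combination $z$ of cocores of $n$-handles. Add a cancelling pair of handles of indices $n-1$ and $n$. The new cocore $C_0$ is zero in $H_n(W,Y)$, and $z+C_0$ is primitive in the free abelian group on the cocores. After handle slides, $z+C_0$ is represented by a single cocore.

Realize this handle decomposition by a flexible structure using (F1), and let $\Lambda$ be the boundary of that cocore. Then $[\Lambda]=\beta$. The manifold $Y_\Lambda$ bounds the union of the remaining handles, which is flexible because a sublink of a loose link is loose.
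\end{proof}

\end{document}
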